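\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\rn{\mathbb R^n}
\def\bm{\mathbf m}
\def\bg{\mathbf g}
\def\bX{\mathbf X}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\opt{{\rm opt}}

\begin{document}

\title[Sharp anisotropic Sobolev embeddings]{Sharp anisotropic Sobolev embeddings\\ with arbitrary rearrangement-invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rearrangement-invariant target for Sobolev spaces on $\rn$ in which every variable has its own order of differentiation and its own rearrangement-invariant norm. No restriction is placed on the orders or on the norms. The embeddings are shown to be equivalent to one-dimensional inequalities for an explicit nonlinear operator. It follows that the customary rule, which replaces the given norms by their geometric mean, is always valid but is not always sharp, even for first-order derivatives in Lebesgue spaces. We obtain the optimal Sobolev conjugate of any $n$-tuple of Young functions, which can be essentially larger than the known one, and the optimal targets of anisotropic Lorentz-Sobolev spaces.
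\end{abstract}

\maketitle

\section{Introduction}

A function may be more regular in some directions than in others. Anisotropic Sobolev inequalities describe how much integrability results when such unequal pieces of information are combined. Fix $n\ge2$ and $\bm=(m_1,\dots,m_n)\in\mathbb N^n$, and set
\begin{equation}\label{par}
D_iu=\frac{\partial^{m_i}u}{\partial x_i^{m_i}},\qquad \alpha=\Big(\sum_{i=1}^n\frac1{m_i}\Big)^{-1},\qquad \theta_i=\frac{\alpha}{m_i}.
\end{equation}
Thus $\sum\theta_i=1$, and $\alpha=\frac mn$ if all the orders equal $m$. The classical inequality, for functions decaying at infinity, reads
\begin{equation}\label{classical}
\|u\|_{L^{\frac p{1-\alpha p}}(\rn)}\le C\sum_{i=1}^n\|D_iu\|_{L^{p_i}(\rn)},\qquad\text{where } \frac1p=\sum_{i=1}^n\frac{\theta_i}{p_i}>\alpha;
\end{equation}
see \cite{BIN,So,Tr}. Its target is the one that the isotropic theory assigns to derivatives of order $\alpha n$ in $L^p$, the weighted geometric mean of the spaces $L^{p_i}$. The known refinements of \eqref{classical} in Lorentz and Orlicz spaces have the same structure. We refer to it as the \emph{geometric mean rule}.

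This rule can lose information. Suppose that $u\in L^2(\R^3)$, $u_{x_1}\in L^\infty(\R^3)$ and $u_{x_2},u_{x_3}\in L^2(\R^3)$. Then $p=3$, and the rule yields the conclusions available for $W^{1,3}(\R^3)$: locally, $u$ belongs to $\exp L^{3/2}$, and indeed to the space of \cite{BW}. We shall see that the best possible local conclusion is
\begin{equation}\label{intro-ex}
\int_0^1\frac{u^*(s)^3}{\log^2(e/s)}\,\frac{ds}s<\infty ,
\end{equation}
where $u^*$ is the non-increasing rearrangement of $u$. It places $u$ locally in $\exp L^3$.

The aim of this paper is to find the exact law. Given arbitrary rearrangement-invariant spaces $X_0,\dots,X_n$, we characterize the rearrangement-invariant spaces $Y$ such that
\begin{equation}\label{inh}
\|u\|_{Y(\rn)}\le C\Big(\|u\|_{X_0(\rn)}+\sum_{i=1}^n\|D_iu\|_{X_i(\rn)}\Big),
\end{equation}
and we identify the smallest of them. We do the same for the homogeneous inequality
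\begin{equation}\label{hom}
\|u\|_{Y(\rn)}\le C\sum_{i=1}^n\|D_iu\|_{X_i(\rn)}.
\end{equation}

The isotropic problem, with one order and one norm, is settled in \cite{EKP,KP,CPS} for domains of finite measure. On $\rn$ it is solved by Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS}, whose work is our starting point, and by Mihula \cite{Mi} in the homogeneous case. In the anisotropic setting, embeddings in Lorentz spaces are due to Kolyada \cite{Ko}, Tartar \cite{Ta}, Kolyada and P\'erez \cite{KoP} and P\'erez L\'azaro \cite{Pe}; see \cite{St} for a recent approach to the case of $L^1$. Sufficient conditions in more general spaces are given in \cite{LS,FMP}. First-order anisotropic Orlicz-Sobolev inequalities are established by Cianchi \cite{Ci1,Ci2}. Their targets are optimal for the whole class of Young functions of the gradient with a prescribed symmetral, as recalled in \cite{ACCZ}. This leaves open the optimal target of an individual space. We are not aware of an earlier necessary and sufficient condition for \eqref{inh} or \eqref{hom}, even when all the orders equal $1$.

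Our central result is a reduction principle, Theorem \ref{T:red}, from which the optimal targets of Theorem \ref{T:opt} follow. The Hardy operator of the isotropic theory is replaced by a sum of $2^n$ nonlinear operators, one for each set of directions. They involve both the size of the rearranged derivatives and the rate at which these decrease. The geometric mean rule disregards this rate, which matters when some $X_i$ is close to $L^\infty$. Corollary \ref{C:mean} shows that the rule is nevertheless always valid, and gives conditions for its sharpness.

The tools of the isotropic theory do not seem to be adequate here. Symmetrization of the gradient leads back to the geometric mean, truncation is not compatible with higher-order derivatives, and there is no common order on which to iterate. Instead, we connect two level sets of $u$ by a random path which follows a growing family of boxes. The path is a probabilistic relative of the integral representations over horns of \cite{BIN}, and the Loomis-Whitney inequality enters, as it does in Kolyada's rearrangement estimates \cite{Ko}. The new point is that the path can avoid any small prescribed set of lines. This allows us to add the estimates for different levels with no loss near $L^1$. Convex duality then selects the best family of boxes, and also supplies the extremal functions.

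Two applications are given. Theorem \ref{T:orlicz} provides the optimal Orlicz target in \eqref{hom} when the $X_i$ are Orlicz spaces. For first-order derivatives, it shows that the target of \cite{Ci1} is optimal for each such space under the $\Delta_2$-condition, but not in general. Theorem \ref{T:lorentz} deals with Lorentz spaces and contains \eqref{intro-ex}. Mixed derivatives, and Young functions of the gradient which do not split along the coordinates, are not considered.

\section{Background}

We refer to \cite{BS} for the material on function spaces in this section. The non-increasing rearrangement of a measurable function $u$ is
\[
u^*(s)=\inf\{t\ge0:|\{|u|>t\}|\le s\},
\]
and $u^*(\infty)$ is its limit at infinity. We write $f\prec g$ if $\int_0^\tau f^*\le\int_0^\tau g^*$ for every $\tau>0$. The functional $f\mapsto\int_0^\tau f^*$ is a norm. Hardy's lemma states that $f\prec g$ implies $\int_0^\infty f^*h\le\int_0^\infty g^*h$ for every non-increasing $h\ge0$.

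Rearrangement-invariant function norms $\|\cdot\|_X$ on $(0,\infty)$ are understood as in \cite{BS,ACPS}. In particular, they have the Fatou property, and $L^1\cap L^\infty\to X\to L^1+L^\infty$, where an arrow denotes a continuous embedding. The space $X(\rn)$ is normed by $\|u^*\|_X$, and we often omit $\rn$ from the notation. We shall use without mention that $f\prec g$ implies $\|f\|_X\le\|g\|_X$, and that $\|f(\cdot/c)\|_X\le c\|f\|_X$ for $c\ge1$. The associate norm is $\|f\|_{X'}=\sup\{\int_0^\infty f^*g^*:\|g\|_X\le1\}$. One has $X''=X$, and $X\to Y$ if and only if $Y'\to X'$.

A Young function is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ which vanishes at $0$ and is not constant on $(0,\infty)$. Its inverse $A^{-1}(\tau)=\sup\{t:A(t)\le\tau\}$ is concave. The Orlicz space $L^A$ has unit ball $\{f:\int A(|f|)\le1\}$, and $\|\chi_{(0,1/\tau)}\|_{L^A}=1/A^{-1}(\tau)$. Moreover, $L^A\to L^B$ if and only if $A^{-1}\le CB^{-1}$ for some $C$. The $\Delta_2$-condition requires that $A(2t)\le CA(t)$ for all $t\geq0$.

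The Lorentz functional is $\|f\|_{L^{p,q}}=\|s^{\frac1p-\frac1q}f^*(s)\|_{L^q(0,\infty)}$. It is equivalent to a rearrangement-invariant function norm if $p=q=1$, or $1<p<\infty$ and $1\le q\le\infty$, or $p=q=\infty$. We call these pairs $(p,q)$ admissible.

Let $\cG$ be the set of non-increasing, locally absolutely continuous functions $g:(0,\infty)\to[0,\infty)$. If $g:(0,\infty)\to[0,\infty)$ is merely non-increasing, then
\begin{equation}\label{reg}
Rg(t)=\frac4t\int_{t/4}^{t/2}g\quad\text{satisfies}\quad Rg\in\cG\quad\text{and}\quad g(t/2)\le Rg(t)\le g(t/4).
\end{equation}

Let $\pi_i$ be the projection that deletes the $i$-th coordinate. The Loomis-Whitney inequality \cite{LW} asserts that, if $d\ge2$ and $F_1,\dots,F_d\subset\R^{d-1}$ are measurable, then
\begin{equation}\label{LW}
|\{x\in\R^d:\pi_ix\in F_i\text{ for every }i\}|^{d-1}\le|F_1|\cdots|F_d|.
\end{equation}
We also need the minimax theorem \cite{Si}. If $\mathcal Q$ is a compact convex set in a finite-dimensional space and $\mathcal F$ is a convex set of linear functionals, then
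\begin{equation}\label{minimax}
\max_{g\in\mathcal Q}\inf_{F\in\mathcal F}F(g)=\inf_{F\in\mathcal F}\max_{g\in\mathcal Q}F(g).
\end{equation}

\section{Main results}

We keep the notation \eqref{par}. Given rearrangement-invariant spaces $\bX=(X_0,\dots,X_n)$, let $W^{\bm}\bX(\rn)$ be the space of all $u\in X_0(\rn)$ whose distributional derivatives $D_iu$ belong to $X_i(\rn)$. It is normed by the expression in parentheses in \eqref{inh}, so that \eqref{inh} means $W^{\bm}\bX(\rn)\to Y(\rn)$. Inequality \eqref{hom} is understood for all $u\in L^1_{\rm loc}(\rn)$ with $u^*(\infty)=0$ and $D_iu\in X_i(\rn)$. No other derivative of $u$ is assumed to be a function.

For $J\subset\{1,\dots,n\}$, put $\theta_J=\sum_{i\in J}\theta_i$. Given $\bg=(g_1,\dots,g_n)\in\cG^n$ and $0<s<T\le\infty$, define
\begin{equation}\label{K}
\cK\bg(s,T)=\sum_{J\subset\{1,\dots,n\}}\Big\|\,t^\alpha\prod_{i\in J}|g_i'(t)|^{\theta_i}\prod_{i\notin J}g_i(t)^{\theta_i}\Big\|_{L^{1/\theta_J}(s,T)}.
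\end{equation}
The norm is that of $L^\infty$ when $J=\emptyset$, and $\cK\bg(s,s)=0$. If also $g_0\in\cG$, define
\begin{equation}\label{H}
\cH(g_0,\bg)(s)=\inf_{s\le T<\infty}\big(g_0(T)+\cK\bg(s,T)\big).
\end{equation}
This is a non-increasing function of $s$ which does not exceed $g_0$. The optimal targets $\bX_\opt$ and $\dot\bX_\opt$ are specified by their associate norms:
\begin{align}
\|f\|_{\bX_\opt'}&=\sup\Big\{\int_0^\infty f^*(s)\,\cH(g_0,\bg)(s)\,ds:\ g_i\in\cG,\ \sum_{i=0}^n\|g_i\|_{X_i}\le1\Big\},\label{opt1}\\
\|f\|_{\dot\bX_\opt'}&=\sup\Big\{\int_0^\infty f^*(s)\,\cK\bg(s,\infty)\,ds:\ g_i\in\cG,\ \sum_{i=1}^n\|g_i\|_{X_i}\le1\Big\}.\label{opt2}
\end{align}

\begin{theorem}[\textbf{Optimal anisotropic Sobolev embedding}]\label{T:opt}
Let $n\ge2$, $\bm\in\mathbb N^n$, and let $X_0,\dots,X_n$ be rearrangement-invariant spaces.

\textup{(i)} The functional \eqref{opt1} is a rearrangement-invariant function norm,
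\[
W^{\bm}\bX(\rn)\to\bX_\opt(\rn),
\]
and $\bX_\opt(\rn)$ is the smallest rearrangement-invariant target in this embedding.

\textup{(ii)} If the functional \eqref{opt2} is finite at $\chi_{(0,1)}$, then it is a rearrangement-invariant function norm, and $\dot\bX_\opt$ is the smallest rearrangement-invariant space $Y$ for which \eqref{hom} holds. Otherwise there is no such space $Y$.
\end{theorem}

This theorem rests on the following characterization.

\begin{theorem}[\textbf{Anisotropic reduction principle}]\label{T:red}
Let $n\ge2$, $\bm\in\mathbb N^n$, and let $X_0,\dots,X_n$ and $Y$ be rearrangement-invariant spaces. Inequality \eqref{inh} holds if and only if there is a constant $C$ such that
\begin{equation}\label{red1}
\|\cH(g_0,\bg)\|_Y\le C\sum_{i=0}^n\|g_i\|_{X_i}\qquad\text{for all }g_0,\dots,g_n\in\cG.
\end{equation}
Inequality \eqref{hom} holds if and only if there is a constant $C$ such that
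\begin{equation}\label{red2}
\|\cK\bg(\cdot,\infty)\|_Y\le C\sum_{i=1}^n\|g_i\|_{X_i}\qquad\text{for all }g_1,\dots,g_n\in\cG.
\end{equation}
In both cases the best constants agree up to factors depending only on $\bm$.
\end{theorem}

The next statement relates Theorem \ref{T:red} to the geometric mean rule. When all the orders equal $m$, its second part gives the conditions of \cite[Theorem 3.3]{ACPS}, now for a norm that contains only $u$ and its pure derivatives of top order.

\begin{corollary}[\textbf{The geometric mean rule}]\label{C:mean}
\textup{(i)} Inequality \eqref{hom} holds whenever
\begin{equation}\label{mean}
\Big\|\int_s^\infty t^{\alpha-1}\prod_{i=1}^ng_i(t)^{\theta_i}\,dt\Big\|_Y\le C\sum_{i=1}^n\|g_i\|_{X_i}\qquad\text{for all }g_1,\dots,g_n\in\cG.
\end{equation}
Conversely, \eqref{hom} implies \eqref{mean} if $X_1=\dots=X_n$, or if the operator $f\mapsto\int_s^\infty f(t)\frac{dt}t$ is bounded either on $Y$ or on each of $X_1,\dots,X_n$.

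\textup{(ii)} If $X_0=\dots=X_n=X$, then \eqref{inh} holds if and only if
\[
\Big\|\chi_{(0,1)}(s)\int_s^1t^{\alpha-1}g(t)\,dt\Big\|_Y+\|\chi_{(1,\infty)}g\|_Y\le C\|g\|_X\qquad\text{for all }g\in\cG.
\]
\end{corollary}

We turn to Orlicz spaces, in the range $\alpha<1$ which corresponds to $m<n$. Given Young functions $A_1,\dots,A_n$, set
\begin{equation}\label{Psi}
\Psi(\tau)=\sup\Big\|\prod_{i=1}^n\varphi_i^{\theta_i}\Big\|_{L^{\frac1{1-\alpha}}(0,\tau)}\qquad\text{for }\tau>0,
\end{equation}
where the supremum is over all non-increasing functions $\varphi_i\ge0$ such that
\begin{equation}\label{phi}
\int_0^t\varphi_i\le A_i^{-1}(t)\qquad\text{for }t>0.
\end{equation}
The function $\Psi$ is positive and non-decreasing, and $\Psi(\tau)/\tau$ is non-increasing. Hence either $\Psi\equiv\infty$, or there is a Young function $A_\opt$ with $\Psi\le A_\opt^{-1}\le2\Psi$, obtained by inverting the least concave majorant of $\Psi$.

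\begin{theorem}[\textbf{Optimal Orlicz target}]\label{T:orlicz}
Let $\alpha<1$ and $X_i=L^{A_i}$ for $i=1,\dots,n$. If $\Psi$ is finite, then \eqref{hom} holds with $Y=L^{A_\opt}$, and this is the smallest Orlicz space for which it holds. If $\Psi\equiv\infty$, then \eqref{hom} fails for every rearrangement-invariant space $Y$.
\end{theorem}

\begin{remark}
Define $\bar A$ by $\bar A^{-1}=\prod(A_i^{-1})^{\theta_i}$. Since \eqref{phi} forces $\varphi_i(t)\le A_i^{-1}(t)/t$,
\[
\Psi(\tau)\le\bar\Psi(\tau):=\big\|\bar A^{-1}(t)/t\big\|_{L^{\frac1{1-\alpha}}(0,\tau)}.
\]
When all $m_i=1$, the Sobolev conjugate of \cite{Ci1} is equivalent to $\bar A\circ H^{-1}$, where $H(t)=(\int_0^t(\sigma/\bar A(\sigma))^{\frac1{n-1}}d\sigma)^{\frac{n-1}n}$. Its inverse is comparable to $\bar\Psi$, by a change of variable and Hardy's inequality. If every $A_i$ satisfies the $\Delta_2$-condition, then a small multiple of $A_i^{-1}(t)/t$ fulfills \eqref{phi}, and $\Psi$ is comparable to $\bar\Psi$. The target of \cite{Ci1} is therefore optimal in this case.
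\end{remark}

\begin{example}
Let $n=3$, $\bm=(1,1,1)$ and $A_2(t)=A_3(t)=t^2$. Let $A_1$ behave like $t^2$ near zero and like $\exp(t^\beta)$ near infinity, where $\beta>0$. For large $\tau$, condition \eqref{phi} and the Cauchy-Schwarz inequality give
\[
\int_0^\tau(\varphi_1\varphi_2\varphi_3)^{\frac12}\le C+\int_1^\tau\Big(\frac{\varphi_1(t)}t\Big)^{\frac12}dt\le C(\log\tau)^{\frac12+\frac1{2\beta}}.
\]
This order is attained when $\varphi_2(t)=\varphi_3(t)=\frac12t^{-1/2}$ and $\varphi_1(t)=c\,t^{-1}(\log t)^{\frac1\beta-1}$ for large $t$. Hence $A_\opt$ behaves like $\exp(t^{\frac{3\beta}{\beta+1}})$ near infinity, whereas $\bar\Psi$ only yields $\exp(t^{\frac{3\beta}{2\beta+1}})$.
\end{example}

Our last result concerns Lorentz spaces.

\begin{theorem}[\textbf{Anisotropic Lorentz-Sobolev embeddings}]\label{T:lorentz}
Let $X_i=L^{p_i,q_i}$ for $i=0,\dots,n$, with admissible exponents and $p_0<\infty$. Set
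\[
\frac1p=\sum_{i=1}^n\frac{\theta_i}{p_i},\qquad\frac1q=\sum_{i=1}^n\frac{\theta_i}{q_i},\qquad\vartheta=\sum_{i\ge1,\ p_i<\infty}\theta_i.
\]
Then the norm of $\bX_\opt(\rn)$ is equivalent to $\|u\|_{L^{p_0,q_0}}+\|u\|_Z$, where
\[
\|u\|_Z=\begin{cases}
\big\|s^{\frac1p-\alpha-\frac1q}u^*(s)\big\|_{L^q(0,\infty)}&\text{if }\alpha p<1,\\[3pt]
\big\|s^{-\frac1q}(\log\frac es)^{-\vartheta}u^*(s)\big\|_{L^q(0,1)}&\text{if }\alpha p=1\text{ and }q\vartheta>1,\\[3pt]
\|u\|_{L^\infty}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

If all the $p_i$ are finite, then $\vartheta=1$, and the spaces $Z$ are those that appear in \cite{Ta,KoP,Pe}. If $\alpha p=1$ and some $p_i$ is infinite, the target is strictly smaller than the one given by the geometric mean rule. Condition \eqref{intro-ex} is the case $p=q=3$, $\vartheta=\frac23$.

\section{Proofs of the main results}

In this section, $C$ and the constants implicit in $\lesssim$ and $\gtrsim$ depend only on $\bm$, except in the proof of Corollary \ref{C:mean}.

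We first introduce a discrete minimum problem. Let $a\le b$ be integers. A \emph{profile} on $[a,b]$ is a family $w$ of positive numbers $w_i(k)$, for $1\le i\le n$ and integers $a\le k\le b$, which is non-decreasing in $k$ and satisfies
\begin{equation}\label{profile}
\prod_{i=1}^nw_i(k)^{\theta_i}\ge2^{k\alpha}\qquad\text{for }a\le k\le b.
\end{equation}
This says that the box with sides $w_i(k)^{1/m_i}$ has volume at least $2^k$. The profiles on $[a,b]$ form a convex set. Put $w_i(a-1)=0$ and $\Delta w_i(k)=w_i(k)-w_i(k-1)$. For non-increasing functions $g_i:(0,\infty)\to[0,\infty)$, define
\[
\langle\bg,w\rangle=\sum_{i=1}^n\sum_{k=a}^bg_i(2^k)\Delta w_i(k),\qquad\cC\bg(a,b)=\inf_w\,\langle\bg,w\rangle .
\]

\begin{lemma}\label{L:dual}
Let $g_1,\dots,g_n:(0,\infty)\to[0,\infty)$ be non-increasing, and let $c=\cC\bg(a,b)$.

\textup{(i)} There are numbers $y_{i,k}\ge0$ such that
\begin{equation}\label{y}
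\sum_{l=k}^by_{i,l}\le g_i(2^k)\quad\text{for }a\le k\le b,\qquad\text{and}\qquad c\lesssim\sum_{k=a}^b2^{k\alpha}\prod_{i=1}^ny_{i,k}^{\theta_i}.
\end{equation}

\textup{(ii)} There is $v\in C_0^\infty(\rn)$ such that $0\le v\le c$, $|\{v=c\}|\ge2^a$, $|\{v\ne0\}|\le2^{b+n}$ and
\[
(D_iv)^*(2^nt)\lesssim\min\{g_i(t),g_i(2^a)\}\,\chi_{(0,2^b)}(t)\qquad\text{for }t>0.
\]

\textup{(iii)} If $\bg\in\cG^n$, then $\cK\bg(2^a,2^b)\lesssim c$.
\end{lemma}

\begin{proof}
If some $g_i(2^b)$ vanishes, then $w_i(b)$ can be increased at no cost. In that case $c=0$ if $a=b$, and $c=\cC\bg(a,b-1)$ if $a<b$. In (i) and (ii) we may thus assume that all $g_i(2^b)>0$, and then a minimizing profile $w$ exists.

Regard the increments $\Delta w_i(k)\ge0$ as the unknowns, and write \eqref{profile} as $\sum_i\theta_i\log w_i(k)\ge k\alpha\log2$. These constraints are concave and strictly feasible. The Kuhn-Tucker theorem provides multipliers $d_k\ge0$, vanishing unless equality holds in \eqref{profile}, such that
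\[
g_i(2^k)\ge\sum_{l=k}^b\frac{\theta_id_l}{w_i(l)},\qquad\text{with equality if }\Delta w_i(k)>0.
\]
Multiplying by $\Delta w_i(k)$ and summing over $i$ and $k$ gives $c=\sum_kd_k$. Set $y_{i,k}=\theta_id_k/w_i(k)$. Then $2^{k\alpha}\prod_iy_{i,k}^{\theta_i}=d_k\prod_i\theta_i^{\theta_i}$, and (i) follows.

For each $k$ with $d_k>0$, let $\Omega_k$ be the box centered at $0$ with sides $w_i(k)^{1/m_i}$. These boxes are nested, and $|\Omega_k|=2^k$. By rescaling a fixed cut-off function, we find $\eta_k\in C_0^\infty(2\Omega_k)$ with $\chi_{\Omega_k}\le\eta_k\le1$ and $|D_i\eta_k|\lesssim1/w_i(k)$. Let $v=\sum d_k\eta_k$. Then $|D_iv|\lesssim\sum_ky_{i,k}\chi_{2\Omega_k}$, so that $(D_iv)^*(2^nt)\lesssim\sum_{2^k>t}y_{i,k}$. Now (ii) follows from \eqref{y}.

For (iii), take any profile $w$, and let $\omega_i(t)=w_i(k)$ for $2^k\le t<2^{k+1}$. On $(2^a,2^b)$ we have
\[
t^\alpha\le2^\alpha\prod_i\omega_i(t)^{\theta_i},\qquad g_i\omega_i\le\langle\bg,w\rangle,\qquad\int_{2^a}^{2^b}|g_i'|\,\omega_i\le\langle\bg,w\rangle.
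\]
By H\"older's inequality, each term of $\cK\bg(2^a,2^b)$ is at most $2^\alpha\langle\bg,w\rangle$.
\end{proof}

The inequality in (iii) can be reversed on many intervals at once, after a modification of $\bg$.

\begin{lemma}\label{L:transfer}
Let $g_1,\dots,g_n:(0,\infty)\to[0,\infty)$ be non-increasing, and let $[a_j,b_j]$ be finitely many disjoint intervals with integer endpoints. Then there are $\tilde g_i\in\cG$ such that $\tilde g_i(t)\le4g_i(t/4)$ and
\[
\cC\bg(a_j,b_j)\lesssim\cK\tilde\bg(2^{a_j},2^{b_j+1})\qquad\text{for every }j.
\]
\end{lemma}

\begin{proof}
Choose $y_{i,k}$ as in \eqref{y} on each interval. Let $J_j=\{i:g_i(2^{b_j})\le\frac12g_i(2^{a_j})\}$ and
\[
\tilde g_i(t)=Rg_i(t)+\int_t^\infty\sum_{j:\,i\in J_j}\ \sum_{k=a_j}^{b_j}2^{-k}y_{i,k}\,\chi_{(2^k,2^{k+1})}.
\]
If $2^l\le t<2^{l+1}$, the integral is at most the sum of $g_i(2^{\max\{a_j,l\}})$ over those $j$ with $i\in J_j$ and $b_j\ge l$. At most one of them has $a_j<l$. The other terms, ordered from left to right, decrease at least by a factor $2$ at each step. The integral is therefore at most $3g_i(2^l)$, and $\tilde g_i(t)\le4g_i(t/4)$.

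Fix $j$ and write $J=J_j$. If $i\in J$, then $|\tilde g_i'|\ge2^{-k}y_{i,k}$ on $(2^k,2^{k+1})$ for $a_j\le k\le b_j$. If $i\notin J$, then $\sum_{k=a_j}^{b_j}y_{i,k}\le2g_i(2^{b_j})\le2\tilde g_i(t)$ for $t\le2^{b_j+1}$. With $k$ ranging over $[a_j,b_j]$, H\"older's inequality gives
\[
\sum_k2^{k\alpha}\prod_iy_{i,k}^{\theta_i}\le\Big\|2^{k\alpha}\prod_{i\in J}y_{i,k}^{\theta_i}\Big\|_{\ell^{1/\theta_J}}\prod_{i\notin J}\Big(\sum_ky_{i,k}\Big)^{\theta_i}\le2\,\cK\tilde\bg(2^{a_j},2^{b_j+1}).\qedhere
\]
\end{proof}

We come to the geometric part of the argument. A \emph{chain} on $[a,b]$ is a sequence of vectors $\lambda(k)\in\rn$, $a\le k\le b$, whose entries are integer powers of $2$, are non-decreasing in $k$, and satisfy $\prod_i\lambda_i(k)=2^k$. Thus $\lambda(k)$ arises from $\lambda(k-1)$ by doubling one entry, whose index we call $i(k)$. Every profile $w$ admits a chain such that
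\begin{equation}\label{chain}
\lambda_i(k)\le2\,w_i(k)^{1/m_i}\qquad\text{for all }i\text{ and }k.
\end{equation}
To see this, round $w_i(k)^{1/m_i}$ up to a power of two $\ell_i(k)$, so that $\prod_i\ell_i(k)\ge2^k$. Start from any $\lambda(a)\le\ell(a)$ with product $2^a$, and at step $k$ double an entry for which $\lambda_i(k-1)<\ell_i(k)$.

For a function $V\ge0$ on $\rn$, let $\cN_iV$ be the function on $\R^{n-1}$ obtained by taking the essential supremum in $x_i$. It is important in the next lemma that the weights $V_i$ do not depend on the sets $\Sigma_i$.

\begin{lemma}\label{L:path}
There is $L\in\mathbb N$, depending only on $\bm$, with the following property. Let $\lambda$ be a chain on $[a,b]$, let $E\subset\rn$ have measure $2^a$, and put $\gamma_i=\max_k2^{-k}\lambda_i(k)^{m_i}$. Then there are functions $V_1,\dots,V_n\ge0$ on $\rn$ such that:

\textup{(a)} $\int_0^\tau V_i^*\lesssim\max_k\lambda_i(k)^{m_i}\min\{1,2^{-k}\tau\}$ for $\tau>0$. In particular, $\|V_i\|_{L^\infty}\lesssim\gamma_i$ and $\|V_i\|_{L^1}\lesssim\lambda_i(b)^{m_i}$.

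\textup{(b)} $\|\cN_iV_i\|_{L^2(\R^{n-1})}^2\lesssim\gamma_i^{2-1/m_i}\,2^{b(1-1/m_i)}$.

\textup{(c)} Let $u,D_1u,\dots,D_nu\in L^1_{\rm loc}(\rn)$ and $t>0$. Assume that $|u|>t$ on $E$ and $|\{|u|>2^{-L}t\}|\le2^{b-L}$. Then, for all measurable sets $\Sigma_i\subset\R^{n-1}$ with $|\Sigma_i|\le2^{a-L}/\lambda_i(a)$,
\[
t\lesssim\sum_{i=1}^n\int_{\{\pi_ix\notin\Sigma_i\}}V_i\,|D_iu|\,dx.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: moves.} Let $\nu$ range over $\prod_i\{1,\dots,m_i\}$, and multiply vectors entry by entry. For $h\in[0,\infty)^n$ set
\[
\cA_hu(x)=\sum_\nu\Big(\prod_{i=1}^n(-1)^{\nu_i-1}\binom{m_i}{\nu_i}\Big)u(x+\nu h).
\]
Recall that $\sum_{l=1}^m(-1)^{l-1}\binom mlP(lz)=P(0)$ for every $z\in\R$ and every polynomial $P$ of degree less than $m$. In particular, $\cA_0u=u$.

A \emph{move} in direction $i$ is a pair $h\to h'$ of vectors that differ only in the $i$-th entry, with $h_i<h_i'$. Write $\hat h=h-h_ie_i$. Expand the functions $y\mapsto u(x+\nu\hat h+ye_i)$ about $y=h_i$ up to order $m_i-1$. The Taylor polynomials cancel in $\cA_{h'}u-\cA_hu$, and hence
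\begin{equation}\label{move}
|\cA_{h'}u(x)-\cA_hu(x)|\lesssim(h_i')^{m_i-1}\sum_\nu\int_{h_i}^{m_ih_i'}|D_iu(x+\nu\hat h+ye_i)|\,dy.
\end{equation}
This proves \eqref{move} for smooth $u$. By mollification, it holds for a.e.\ $x$ when $u$ is as in (c). We call the move \emph{free} at $x$ if $\pi_i(x+\nu h)\notin\Sigma_i$ for every $\nu$. For a free move, $|D_iu|$ can be replaced in \eqref{move} by $f_i=|D_iu|\chi_{\{\pi_ix\notin\Sigma_i\}}$.

\emph{Step 2: a random path.} Choose $x\in E$ and $\xi\in[1,2]^n$ uniformly and independently. Let $h^k=\xi\lambda(k)$. For $S\subset\{1,\dots,n\}$, let $h^S$ agree with $h^a$ on $S$ and vanish off $S$. We consider the moves $h^{k-1}\to h^k$ for $a<k\le b$, and $h^S\to h^{S\cup\{i\}}$ for $i\notin S$. A proper subset $S$ is \emph{blocked} if none of the moves $h^S\to h^{S\cup\{i\}}$, $i\notin S$, is free. We claim that each of the following events has probability at most $C2^{-L}$:
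\begin{itemize}
\item[(E1)] $|u(x+\nu h^b)|>2^{-L}t$ for some $\nu$;
\item[(E2)] some move $h^{k-1}\to h^k$ is not free;
\item[(E3)] some proper subset $S$ is blocked.
\end{itemize}

For (E1), it suffices to note that $\nu h^b$ has density at most $2^{-b}$.

For (E2), fix $i$ and $\nu$, and put $P_k=2^k/\lambda_i(k)$. The vector $\pi_i(\nu h^k)$ has density at most $1/P_k$. Thus the event $\pi_i(x+\nu h^k)\in\Sigma_i$ has probability at most $|\Sigma_i|/P_k$. Since the chain is monotone, indices $k$ with the same $P_k$ give the same event. The numbers $P_k$ are powers of two not less than $P_a$. The union over $k$ therefore has probability at most $2|\Sigma_i|/P_a\le2^{1-L}$.

For (E3), rescale the variables so that $\lambda(a)=(1,\dots,1)$. Then $|E|=1$ and $|\Sigma_i|\le2^{-L}$. Fix $S$, let $d=n-\#S$, and write $x=(x_S,z)$ with $z\in\R^d$. Given $x_S$, $\xi$ and $i\notin S$, the move $h^S\to h^{S\cup\{i\}}$ fails to be free exactly when $\pi_iz$ lies in a set $F_i\subset\R^{d-1}$. This set is the union over $\nu$ of the sections of $\Sigma_i$ at the points $x_S+\nu_S\xi_S$. Put $\beta(x_S,\xi)=\sum_{i\notin S}|F_i|$, where $\R^0$ carries the counting measure. By Fubini's theorem,
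\[
\int_{[1,2]^n}\beta\,d\xi\lesssim2^{-L}\quad\text{for each }x_S,\qquad\int_{\R^{n-d}}\beta\,dx_S\lesssim2^{-L}\quad\text{for each }\xi.
\]
By the first bound, $\beta\ge1$ has probability at most $C2^{-L}$. Suppose that $\beta<1$. The set of those $z$ for which $S$ is blocked is then empty if $d=1$. If $d\ge2$, it has measure at most $\beta^{d/(d-1)}\le\beta$, by \eqref{LW}. By the second bound and $|E|=1$, the probability that $\beta<1$ and $S$ is blocked is at most $C2^{-L}$. The claim follows.

\emph{Step 3: proof of} (c). Fix $L>m_1+\dots+m_n$ so large that, with probability at least $\frac12$, none of the three events occurs. In that case $|\cA_0u(x)|>t$ and $|\cA_{h^b}u(x)|\le t/2$, and $0$ is joined to $h^b$ by free moves. Sum the right-hand side of \eqref{move}, with $f_i$ in place of $|D_iu|$, over all the moves of Step 2, and take the expectation. We obtain $t\lesssim\sum_i\int V_if_i$, where $V_i=V_i^0+2^{-a}\chi_E*K_i$ and
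\begin{gather*}
V_i^0=\lambda_i(a)^{m_i-1}\int_0^{2m_i\lambda_i(a)}\rho(\cdot-ye_i)\,dy,\\
K_i=\sum_{k:\,i(k)=i}2^{-k}\lambda_i(k)^{m_i}\chi_{Q_k},\qquad Q_k=\prod_{l=1}^n\big[\tfrac12\lambda_l(k),\,2m_l\lambda_l(k)\big].
\end{gather*}
Here $\rho$ is the sum, over $S$ and $\nu$, of the densities of the random points $x+\nu h^S$. In the term $K_i$ we have used again that $\pi_i(\nu h^k)$ has density at most $2^{-k}\lambda_i(k)$.

\emph{Step 4: proof of} (a) \emph{and} (b). Write $m=m_i$. Since $\rho\lesssim2^{-a}$ and $\|\rho\|_{L^1}\lesssim1$,
\[
\|V_i^0\|_{L^\infty}\lesssim2^{-a}\lambda_i(a)^m,\qquad\|V_i^0\|_{L^1}\lesssim\lambda_i(a)^m,\qquad\|\cN_iV_i^0\|_{L^1}\lesssim\lambda_i(a)^{m-1}.
\]
The first two bounds give (a) for $V_i^0$. The first and third give (b), because
\[
2^{-a}\lambda_i(a)^{2m-1}=\big(2^{-a}\lambda_i(a)^m\big)^{2-1/m}\,2^{a(1-1/m)}.
\]

Convolution with a probability density does not increase the left-hand sides of (a) and (b), so it remains to consider $K_i$. On $Q_k$ the product of the coordinates is comparable to $2^k$. Hence the boxes $Q_k$ have bounded overlap. Since $|Q_k|\lesssim2^k$,
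\[
\int_0^\tau K_i^*\lesssim\sum_{i(k)=i,\ 2^k\le\tau}\lambda_i(k)^m+\tau\max_{2^k>\tau}2^{-k}\lambda_i(k)^m.
\]
The sum is geometric, and (a) follows. Next, $\cN_iK_i\le C\gamma_i$. Given $0<\sigma<\gamma_i$, let $k$ be the largest index with $2^{-k}\lambda_i(k)^m>\sigma$. The set $\{\cN_iK_i>C\sigma\}$ lies in $\prod_{l\ne i}[0,2m_l\lambda_l(k)]$. Its measure is therefore at most $C2^k/\lambda_i(k)\le C\sigma^{-1/m}2^{b(1-1/m)}$. Integration against $\sigma\,d\sigma$ over $(0,\gamma_i)$ gives (b).
\end{proof}

From now on $L$ is the integer of Lemma \ref{L:path}. Let $u\in L^1_{\rm loc}(\rn)$ satisfy $u^*(\infty)<\infty$, and put $\mu_j=|\{|u|>2^j\}|$ and $a_j=\lfloor\log_2\mu_j\rfloor\in[-\infty,\infty]$. An integer $j$ is a \emph{level} of $u$ if $\mu_j>0$ and $\mu_{j-L}<\infty$. In this case we set
\[
b_j=a_{j-L}+L+1 .
\]
A finite set $\cL$ of levels is \emph{separated} if $b_{j'}<a_j$ whenever $j,j'\in\cL$ and $j<j'$. We write $u_\cL=\max_{j\in\cL}2^j\chi_{(0,2^{a_j})}$.

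\begin{lemma}\label{L:levels}
For every rearrangement-invariant space $Y$,
\[
\|u\|_Y\lesssim\|u^*(\infty)\chi_{(0,\infty)}\|_Y+\sup\{\|u_\cL\|_Y:\cL\text{ separated}\}.
\]
\end{lemma}

\begin{proof}
Let $\cL_0$ be the set of levels $j$ with $a_{j+1}<a_j$. Suppose that $u^*(s)>2^{L+1}u^*(\infty)$ and $2^j<u^*(s)\le2^{j+1}$. Then $j$ is a level and $s<\mu_j<2^{a_j+1}$. The largest $j'\ge j$ with $a_{j'}=a_j$ belongs to $\cL_0$. Consequently,
\[
u^*\le2^{L+1}u^*(\infty)+2\sup_{j\in\cL_0}2^j\chi_{(0,2^{a_j+1})}.
\]
Enumerate $\cL_0$ in increasing order, and split it into $2L+2$ classes according to the position modulo $2L+2$. If $j<j'$ lie in the same class, then $[j,j'-L)$ contains at least $L+2$ elements of $\cL_0$. Hence $a_{j'-L}\le a_j-L-2$, that is, $b_{j'}<a_j$. The finite subsets of each class are thus separated, and the Fatou property completes the proof.
\end{proof}

The following estimate is the core of the paper. It involves no function norm, and one $n$-tuple $\bg$ serves for all the levels.

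\begin{proposition}\label{P:key}
Let $u$ be as above, with $D_iu\in L^1+L^\infty$ for every $i$, and let $\cL$ be separated. Then there are non-increasing functions $g_i\ge0$ such that $g_i\prec D_iu$ and
\[
2^j\lesssim\cC\bg(a_j,b_j)\qquad\text{for every }j\in\cL.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} Let $a=\min_\cL a_j$ and $b=\max_\cL b_j$. Let $\mathcal Q$ be the set of $n$-tuples of non-increasing functions $0\le g_i\prec D_iu$ which are constant on $(0,2^a]$ and on each $(2^{k-1},2^k]$, and vanish on $(2^b,\infty)$. It is a compact convex set of finite dimension. We shall show that, for all numbers $c_j\ge0$ and all profiles $w^j$ on $[a_j,b_j]$, there is $\bg\in\mathcal Q$ such that
\begin{equation}\label{goal}
\sum_{j\in\cL}c_j2^j\lesssim\sum_{j\in\cL}c_j\langle\bg,w^j\rangle.
\end{equation}
The functionals on the right, with $\sum c_j2^j=1$, form a convex set. By \eqref{minimax}, a single $\bg$ then satisfies \eqref{goal} for all $c_j$ and $w^j$, and this is the assertion.

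Discard each $j$ such that $c_j=0$, or $c_j2^{j/2}<c_{j'}2^{j'/2}$ for some $j'>j$. In the latter case $j'$ can be chosen among the retained indices, and $c_j2^j\le2^{(j-j')/2}c_{j'}2^{j'}$. Thus the left-hand side of \eqref{goal} changes by at most a constant factor. We may therefore assume that
\begin{equation}\label{lac}
0<c_{j'}\le2^{-(j'-j)/2}c_j\qquad\text{for }j\le j'\text{ in }\cL.
\end{equation}

For each $j$, take a chain $\lambda^j$ related to $w^j$ by \eqref{chain}, and a set $E_j\subset\{|u|>2^j\}$ of measure $2^{a_j}$. Let $V_i^j$ and $\gamma_i^j$ be given by Lemma \ref{L:path}.

\emph{Step 2: the lines to be avoided.} In this step and the next, $i$ is fixed and $m=m_i$. Define
\[
W_i(t)=\sum_{j\in\cL}c_j\sum_{a_j\le k\le b_j,\ 2^k\le t}\Delta w_i^j(k),
\]
and let $\widehat W_i$ be its least concave majorant on $[0,\infty)$. By \eqref{chain},
\begin{equation}\label{cW}
c_j\lambda_i^j(k)^m\lesssim c_jw_i^j(k)\le\widehat W_i(2^k).
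\end{equation}
Let $\Gamma_j$ be the least power of two not less than $2^{-a_j}\widehat W_i(2^{a_j})$. Since $\widehat W_i(t)/t$ is non-increasing, \eqref{cW} gives $c_j\gamma_i^j\lesssim\Gamma_j$. For a constant $M\ge1$, set
\[
\Sigma_i^j=\Big\{\sum_{j'>j,\ \Gamma_{j'}=\Gamma_j}c_{j'}\,\cN_iV_i^{j'}>M\Gamma_j\Big\}\subset\R^{n-1}.
\]
For each $j'$ in this sum, Lemma \ref{L:path}(b) and the inequality $b_{j'}<a_j$ yield
\[
\|c_{j'}\,\cN_iV_i^{j'}\|_{L^2}^2\lesssim c_{j'}^{1/m}\,\Gamma_j^{2-1/m}\,2^{a_j(1-1/m)}.
\]
By \eqref{lac} and the inequalities of Minkowski and Chebyshev,
\[
|\Sigma_i^j|\lesssim M^{-2}(c_j/\Gamma_j)^{1/m}\,2^{a_j(1-1/m)}\lesssim M^{-2}\,2^{a_j}/\lambda_i^j(a_j).
\]
The last step uses $c_j2^{-a_j}\lambda_i^j(a_j)^m\lesssim\Gamma_j$. Fix $M$, depending only on $\bm$, so that $|\Sigma_i^j|\le2^{a_j-L}/\lambda_i^j(a_j)$.

\emph{Step 3: summing the weights.} Let
\[
U_i=\sum_{j\in\cL}c_jV_i^j\,\chi_{\{\pi_ix\notin\Sigma_i^j\}}.
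\]
We claim that
\begin{equation}\label{U}
\int_0^\tau U_i^*\lesssim\widehat W_i(\tau)\qquad\text{for }\tau>0.
\end{equation}
First observe that the terms with a given value $\Gamma_j=\Gamma$ add up to at most $(C+M)\Gamma$ almost everywhere. Indeed, given $x$, let $j$ be the least of these indices with $\pi_ix\notin\Sigma_i^j$. The earlier terms vanish at $x$, the $j$-th is at most $C\Gamma$, and the later ones add up to at most $M\Gamma$ by the definition of $\Sigma_i^j$.

Now split $\cL$ into three parts. If $2^{a_j}\ge\tau$, then $\Gamma_j\le2\widehat W_i(\tau)/\tau$. Summing a geometric series in $\Gamma$, we see that these terms add up to at most $C\widehat W_i(\tau)/\tau$ almost everywhere. By Lemma \ref{L:path}(a), the terms with $2^{b_j}\le\tau$ have total integral at most $C\sum_{2^{b_j}\le\tau}c_jw_i^j(b_j)\le CW_i(\tau)$. At most one index $j$ remains. By Lemma \ref{L:path}(a) and \eqref{cW}, its contribution is at most
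\[
C\max_k\widehat W_i(2^k)\min\{1,2^{-k}\tau\}\le C\widehat W_i(\tau).
\]
This proves \eqref{U}.

\emph{Step 4: conclusion.} Since $\mu_{j-L}\le2^{b_j-L}$, Lemma \ref{L:path}(c) applies with $t=2^j$ and the sets $\Sigma_i^j$. Together with \eqref{U}, the Hardy-Littlewood inequality and Hardy's lemma, it gives
\[
\sum_jc_j2^j\lesssim\sum_i\int_{\rn}U_i|D_iu|\lesssim\sum_i\int_0^\infty\widehat W_i'\,(D_iu)^*.
\]
We finish with the averaging that underlies Halperin's level functions \cite{Ha}. There are points $0=t_0<t_1<\dots<t_N$, with $t_1,\dots,t_N$ among the jumps of $W_i$, such that $\widehat W_i$ agrees with $W_i$ at these points, is affine between them, and is constant after $t_N$. Let $g_i$ equal the mean value of $(D_iu)^*$ on each $(t_{l-1},t_l]$, and vanish after $t_N$. Then $\bg\in\mathcal Q$, and
\[
\sum_i\int_0^\infty\widehat W_i'\,(D_iu)^*=\sum_i\int_{(0,\infty)}g_i\,dW_i=\sum_jc_j\langle\bg,w^j\rangle.
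\]
Hence \eqref{goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
After multiplying the norm of $Y$ by a constant, we may suppose that the inequality being assumed holds with $C=1$.

\emph{Sufficiency.} Let $u$ be admissible in \eqref{inh} or \eqref{hom}, and let $\cL$ be a separated set of its levels. Proposition \ref{P:key} and Lemma \ref{L:transfer} provide $\tilde g_i\in\cG$ such that
\[
\|\tilde g_i\|_{X_i}\lesssim\|D_iu\|_{X_i}\qquad\text{and}\qquad2^j\lesssim\cK\tilde\bg(2^{a_j},2^{b_j+1})\quad\text{for }j\in\cL.
\]
In particular, $u_\cL\lesssim\cK\tilde\bg(\cdot,\infty)$. By Lemma \ref{L:levels}, \eqref{red2} implies \eqref{hom}.

Now assume \eqref{red1}, and let $g_0(t)=(Ru^*)(2^{-L-2}t)$, so that $\|g_0\|_{X_0}\lesssim\|u\|_{X_0}$. If $T\le2^{b_j+1}$, then $2^{-L-3}T<\mu_{j-L}$, and hence $g_0(T)\ge2^{j-L}$. If $T>2^{b_j+1}$, then $\cK\tilde\bg(2^{a_j},T)\gtrsim2^j$. Therefore $u_\cL\lesssim\cH(g_0,\tilde\bg)$. Moreover, \eqref{red1} with $\bg=0$ and the constant $u^*(\infty)$ in place of $g_0$ gives $\|u^*(\infty)\chi_{(0,\infty)}\|_Y\le\|u\|_{X_0}$. Lemma \ref{L:levels} yields \eqref{inh}.

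\emph{Necessity.} Let $g_i\in\cG$ have finite norms in $X_i$. If \eqref{inh} is assumed, let $h=\cH(g_0,\bg)$. If \eqref{hom} is assumed, fix $N>0$ and let $h(s)=\cK\bg(s,N)$ for $s<N$ and $h(s)=0$ for $s\geq N$. In either case $h$ is finite and non-increasing, and the triangle inequality in \eqref{K} gives
\begin{equation}\label{sub}
h(s)\le\cK\bg(s,T)+h(T)\qquad\text{for }s<T.
\end{equation}

Let $\cL_1$ be the set of integers $j$ such that $2^{j-1}>h(\infty)$ and $2^j<h(2^k)\le2^{j+1}$ for some integer $k$. For $j\in\cL_1$ we now define
\[
a_j=\max\{k:h(2^k)>2^j\},\qquad b_j=\min\{k:h(2^k)\le2^{j-1}\}.
\]
Then
\begin{equation}\label{hbound}
h\le4h(\infty)+2\sup_{j\in\cL_1}2^j\chi_{(0,2^{a_j+1})}.
\end{equation}
Furthermore, $a_j<b_j$, the numbers $a_j$ decrease strictly, and $b_{j'}\le a_j+1$ for $j'>j$. Hence
\begin{equation}\label{geo}
\sum_{j'\in\cL_1,\ j'>j}2^{b_{j'}}\le4\cdot2^{a_j}\qquad\text{for }j\in\cL_1.
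\end{equation}

By \eqref{sub} and Lemma \ref{L:dual}(iii), $\cC\bg(a_j,b_j)\gtrsim2^j$. Let $v_j$ be the function of Lemma \ref{L:dual}(ii) for $[a_j,b_j]$, multiplied by the bounded factor that makes its maximum $2^j$. Take finitely many of the $v_j$, translate them so that their supports are disjoint, and call their sum $u$.

Let $\tau>0$ and $\mu=|\{g_i>\tau\}|$. For a suitable $C$, the set $\{|D_iv_j|>C\tau\}$ has measure at most $2^n\min\{\mu,2^{b_j}\}$, and it is null unless $2^{a_j}\le\mu$. Applying \eqref{geo} to the least such $j$, we get $|\{|D_iu|>C\tau\}|\le5\cdot2^n\mu$. Therefore $\|D_iu\|_{X_i}\lesssim\|g_i\|_{X_i}$. Likewise, if $j$ is the least of the chosen indices with $2^j>\tau$, then
\[
|\{u>\tau\}|\lesssim2^{b_j}\le2\,|\{h>\tau/2\}|.
\]
In the case of \eqref{inh}, this gives $\|u\|_{X_0}\lesssim\|h\|_{X_0}\le\|g_0\|_{X_0}$.

On the other hand, $u^*\ge2^j$ on $(0,2^{a_j})$ for each chosen $j$. Apply the assumed inequality to $u$, and let the chosen indices exhaust $\cL_1$. By the Fatou property, the norm in $Y$ of the supremum in \eqref{hbound} is at most $C\sum\|g_i\|_{X_i}$. The number $h(\infty)$ can be positive only in the case of \eqref{inh}. Then \eqref{inh}, applied to the constant function $h(\infty)\le g_0$, bounds its norm in $Y$ by $\|g_0\|_{X_0}$. This proves \eqref{red1}, and also \eqref{red2} on letting $N\to\infty$.
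\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
The functional \eqref{opt1} is a supremum of functionals $\int_0^\infty f^*h$ with non-increasing weights $h$. It is therefore subadditive, monotone and rearrangement invariant, and it has the Fatou property. Since $\cH(g_0,\bg)\le g_0$, it is finite on characteristic functions of sets of finite measure. If every $g_i$ is a small multiple of $(1-t)_+$, the weight is bounded below on $(0,\frac14)$. Hence the functional dominates a multiple of $\int_0^{1/4}f^*$. It is thus a rearrangement-invariant function norm.

By duality, \eqref{red1} is equivalent to $Y'\to\bX_\opt'$, that is, to $\bX_\opt\to Y$. Part (i) now follows from Theorem \ref{T:red}. The same argument proves (ii) when \eqref{opt2} is finite at $\chi_{(0,1)}$. Finally, \eqref{red2} forces this finiteness, because $\chi_{(0,1)}\in Y'$.
\end{proof}

The next bound for $\cK$ is used in the corollary and in the last section.

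\begin{lemma}\label{L:holder}
Let $I$ be a proper subset of $\{1,\dots,n\}$, let $\vartheta=1-\theta_I$, and let $\bg\in\cG^n$. Put $G(t)=t^\alpha\prod_{i\notin I}g_i(t)^{\theta_i}$. Then
\[
\cK\bg(s,T)\lesssim\prod_{i\in I}g_i(s)^{\theta_i}\,\Big(\int_{s/2}^TG(t)^{1/\vartheta}\,\frac{dt}t\Big)^{\vartheta}.
\]
\end{lemma}

\begin{proof}
Consider the term of index $J$ in \eqref{K}. We have $\int_s^\infty|g_i'|\le g_i(s)$, and $g_i\le g_i(s)$ on $(s,\infty)$. By H\"older's inequality, the term is at most $\prod_{i\in I}g_i(s)^{\theta_i}$ times the norm in $L^{1/\theta_{J\setminus I}}(s,T)$ of the remaining factors. For the same reason, the norm of these factors on $(2^ks,2^{k+1}s)$ is at most $2^\alpha G(2^ks)$. Since $\theta_{J\setminus I}\le\vartheta$, their norm on $(s,T)$ is at most
\[
2^\alpha\Big(\sum_{k\ge0,\ 2^ks<T}G(2^ks)^{1/\vartheta}\Big)^\vartheta.
\]
It remains to note that $G(2^ks)\le2^\alpha G(t)$ for $2^{k-1}s<t<2^ks$.
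\end{proof}

\begin{proof}[Proof of Corollary \ref{C:mean}]
(i) By Lemma \ref{L:holder} with $I=\emptyset$, \eqref{mean} implies \eqref{red2}. Conversely, assume \eqref{red2}. If the operator in the statement is bounded on every $X_i$, apply \eqref{red2} to the functions $\int_s^\infty g_i(t)\frac{dt}t$ and keep only the term $J=\{1,\dots,n\}$. If it is bounded on $Y$, apply it to $s^\alpha\prod g_i(s)^{\theta_i}$, which is dominated by the term $J=\emptyset$. If the $X_i$ coincide, we may replace each $g_i$ by $g=\sum g_i$, and by monotone approximation assume that $g$ has bounded support. Then
\[
\alpha\int_s^\infty t^{\alpha-1}g\le\int_s^\infty t^\alpha|g'|\le\cK(g,\dots,g)(s,\infty).
\]

(ii) Let $g=\sum_{i=0}^ng_i$. Then $\cH(g_0,\bg)\le g$. For $s<1$, Lemma \ref{L:holder} gives $\cH(g_0,\bg)(s)\lesssim g(1)+\int_{s/2}^1t^{\alpha-1}g$. Hence the stated condition implies \eqref{red1}. Conversely, let all the $g_i$ equal $g$. The function
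\[
T\mapsto g(T)+\int_s^T\min\{t,1\}^\alpha|g'(t)|\,dt
\]
is dominated by $g(T)+\cK\bg(s,T)$. It is non-increasing, and constant for $T\ge1$. Its minimum is $g(s)$ if $s\ge1$, and is at least $\alpha\int_s^1t^{\alpha-1}g$ if $s<1$. Hence \eqref{red1} implies the stated condition.
\end{proof}

\section{Proofs of Theorems \ref{T:orlicz} and \ref{T:lorentz}}

Constants may now depend on the spaces involved.

\begin{proof}[Proof of Theorem \ref{T:orlicz}]
Put $r=\frac1{1-\alpha}$, so that $1+r\alpha=r$.

Assume that $\Psi$ is finite. Let $u^*(\infty)=0$ and $\|D_iu\|_{L^{A_i}}\le1$ for every $i$. Given a separated set $\cL$, take $\bg$ from Proposition \ref{P:key}. Then $\int_0^\infty A_i(g_i)\le1$. For $k\in\mathbb Z$ set
\[
\tau_k=2^{-k}\sum_{l\in\mathbb Z}2^{-|k-l|/2}\Big(2^{-|l|}+2^l\sum_iA_i(g_i(2^l))\Big).
\]
These positive numbers satisfy
\[
\sum_k2^k\tau_k\lesssim1,\qquad\tau_{k+1}\le2^{-1/2}\tau_k,\qquad g_i(2^k)\le A_i^{-1}(\tau_k).
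\]
Fix $j\in\cL$, let $k$ range over $[a_j,b_j]$, and choose $y_{i,k}$ as in \eqref{y}. Define
\[
\varphi_i=\tfrac12\max_k\,y_{i,k}\,\tau_k^{-1}\chi_{(0,\tau_k)}.
\]
These functions are non-increasing. They fulfill \eqref{phi}, since \eqref{y} and the concavity of $A_i^{-1}$ give
\[
2\int_0^t\varphi_i\le\sum_{\tau_k\le t}y_{i,k}+t\max_{\tau_k>t}\frac{A_i^{-1}(\tau_k)}{\tau_k}\le2A_i^{-1}(t).
\]
Integrating over the intervals $(\tau_{k+1},\tau_k)$ in \eqref{Psi}, we find that $\|\tau_k^{-\alpha}\prod_iy_{i,k}^{\theta_i}\|_{\ell^r}\lesssim\Psi(\tau_{a_j})$. By \eqref{y} and H\"older's inequality,
\[
2^j\lesssim\sum_k(2^k\tau_k)^\alpha\,\tau_k^{-\alpha}\prod_iy_{i,k}^{\theta_i}\lesssim\Psi(\tau_{a_j})\le A_\opt^{-1}(\tau_{a_j}).
\]
Thus $\int_0^\infty A_\opt(u_\cL/C)\le\sum_j2^{a_j}\tau_{a_j}\lesssim1$. Lemma \ref{L:levels} gives $\|u\|_{L^{A_\opt}}\lesssim1$.

Conversely, assume that \eqref{hom} holds for some rearrangement-invariant space $Y$. Fix $a\in\mathbb Z$ and bounded non-increasing functions $\varphi_i\geq0$ fulfilling \eqref{phi}. Put $\varphi=\prod\varphi_i^{\theta_i}$, and suppose that $N=\|\varphi\|_{L^r(0,2^{-a})}>0$. On $(0,2^{-a})$ define the non-increasing function $\sigma=2^a+(\varphi/N)^r$, whose integral equals $2$. Let
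\[
g_i(t)=\int_{\{\sigma\ge t\}}\varphi_i(\tau)\,d\tau.
\]
By \eqref{phi}, $A_i(g_i(t))\le|\{\sigma\ge t\}|$, and hence $\|g_i\|_{L^{A_i}}\le2$. Choose $b$ with $2^b\ge\sup\sigma$, and put $k(\tau)=\lfloor\log_2\sigma(\tau)\rfloor$. For every profile $w$ on $[a,b]$, the inequality $\sum z_i\ge\prod z_i^{\theta_i}$ and \eqref{profile} give
\[
\langle\bg,w\rangle=\int_0^{2^{-a}}\sum_i\varphi_i(\tau)\,w_i(k(\tau))\,d\tau\ge2^{-\alpha}\int_0^{2^{-a}}\varphi\,\sigma^\alpha\ge2^{-\alpha}N.
\]
Testing \eqref{hom} with the function of Lemma \ref{L:dual}(ii) yields $N\|\chi_{(0,2^a)}\|_Y\lesssim1$. By monotone convergence, bounded functions suffice in \eqref{Psi}. Therefore
\[
\Psi(\tau)\,\|\chi_{(0,1/\tau)}\|_Y\lesssim1\qquad\text{for }\tau>0.
\]
In particular, $\Psi$ is finite. If $Y=L^B$, then $A_\opt^{-1}\lesssim B^{-1}$, that is, $L^{A_\opt}\to L^B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lorentz}]
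The functional in the statement is equivalent to a rearrangement-invariant norm. Indeed, by Hardy's inequality, $u^*(s)$ can be replaced by $\frac1s\int_0^su^*$ in $\|u\|_Z$. Note also that $q\vartheta\ge1$ if $p<\infty$, since $q_i=\infty$ whenever $p_i=\infty$.

\emph{The embedding.} Let $\sum_{i=0}^n\|g_i\|_{X_i}\le1$ and $h=\cH(g_0,\bg)$. As $h\le g_0$, by Theorem \ref{T:red} it suffices to show that $\|h\|_Z\lesssim1$. H\"older's inequality shows that $g=\prod_{i\geq1}g_i^{\theta_i}$ satisfies $\|g\|_{L^{p,q}}\lesssim1$.

If $\alpha p\ne1$, we use Lemma \ref{L:holder} with $I=\emptyset$. For $\alpha p<1$, let $T\to\infty$ in \eqref{H}. Since $g_0(\infty)=0$, we get $h(s)\lesssim\int_{s/2}^\infty t^{\alpha-1}g$, and Hardy's inequality applies. For $\alpha p>1$, we get $h\lesssim g_0(1)+\int_0^1t^{\alpha-1}g\lesssim1$.

If $\alpha p=1$, we use the lemma with $I=\{i\geq1:p_i=\infty\}$. Then $\|G\|_{L^q(dt/t)}\lesssim1$, and
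\[
h(s)^{1/\vartheta}\lesssim1+\int_{s/2}^1G(t)^{1/\vartheta}\,\frac{dt}t\qquad\text{for }s<1.
\]
The right-hand side is bounded if $q\vartheta=1$. If $q\vartheta>1$, Hardy's inequality in $L^{q\vartheta}$, in the variable $\log\frac es$, gives $\|h\|_Z\lesssim1$.

\emph{Optimality.} Let $v\ge0$ be non-increasing, with $\|v\|_{X_0}+\|v\|_Z\le1$. By Theorem \ref{T:red}, it suffices to find $g_i\in\cG$ with $\|g_i\|_{X_i}\lesssim1$ such that $h=\cH(g_0,\bg)\gtrsim v$. In all cases we take
\[
g_0=R\big(v+\chi_{(0,1)}(t)(\log\tfrac et)^{\vartheta}\big).
\]

Assume first that $p<\infty$. Let $\beta\ge0$ satisfy $\|\beta\|_{L^q(dt/t)}\lesssim1$. Put $\beta_i=\beta^{q/q_i}$ if $q_i<\infty$, and $\beta_i=1$ otherwise. Define
\[
g_i(s)=\int_s^\infty t^{-1/p_i}\beta_i(t)\,\frac{dt}t\quad\text{if }p_i<\infty,\qquad g_i=1\quad\text{if }p_i=\infty.
\]
Hardy's inequality gives $\|g_i\|_{X_i}\lesssim1$. The term $J=\{i\geq1:p_i<\infty\}$ of \eqref{K} gives
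\begin{equation}\label{lower}
\cK\bg(s,T)\gtrsim\Big(\int_s^T\big(t^{\alpha-\frac1p}\beta(t)\big)^{1/\vartheta}\,\frac{dt}t\Big)^\vartheta.
\end{equation}

If $\alpha p<1$, choose $\beta(t)=t^{\frac1p-\alpha}v(t/2)$. For $T<2s$ we have $g_0(T)\ge v(s)$, and for $T\ge2s$ we have $\cK\bg(s,T)\gtrsim v(s)$ by \eqref{lower}. Hence $h\gtrsim v$.

If $\alpha p\ge1$, choose $\beta(t)=t^{\frac1p-\alpha}v(t/2)+\chi_{(1,2)}(t)$ for $t>1$. This is allowed because $v(t)\lesssim t^{-1/p_0}$. The same argument gives $h\gtrsim v$ on $[1,\infty)$, and $h\geq h(1)\gtrsim1$ on $(0,1)$. If $Z=L^\infty$, this suffices, with $\beta=0$ on $(0,1)$.

In the remaining case, $\alpha p=1$ and $q\vartheta>1$, set $\beta(t)=v(t^2)(\log\frac et)^{-\vartheta}$ for $t<1$. A change of variable shows that $\|\beta\|_{L^q(dt/t)}\lesssim1$. The bound $\|v\|_Z\le1$ implies $v(s)\lesssim(\log\frac es)^\vartheta$ on $(0,1)$, so only the range $s<\frac12$ needs attention. If $T\le\sqrt s$, then $g_0(T)\gtrsim(\log\frac es)^\vartheta\gtrsim v(s)$. If $T>\sqrt s$, then \eqref{lower} gives
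\[
\cK\bg(s,T)\gtrsim v(s)\Big(\int_s^{\sqrt s}\frac{dt}{t\log(e/t)}\Big)^\vartheta\gtrsim v(s).
\]
Hence $h\gtrsim v$ again.

Finally, if $p=\infty$, then $v\le1$, and we take $g_i=1$ for $i\ge1$. The term $J=\emptyset$ gives $\cK\bg(s,T)\ge1$ for $T>s\ge1$. Thus $h\ge v$ on $[1,\infty)$, and $h\ge h(1)\ge1\ge v$ on $(0,1)$.
\end{proof}

\end{document}
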